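\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newenvironment{remark}{\noindent\textbf{Remark}.}{\hfill$\square$}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[An expanding Hele-Shaw bubble]{Perimeter bound and rigidity of the circle for an expanding Hele-Shaw bubble with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a bubble of arbitrary initial shape that expands under constant injection, the unstable setting of radial viscous fingering. We prove that its perimeter grows at most like $t^{3/4}(\log t)^{1/4}$. Thus the mean finger width is at least the capillary length, up to a logarithm, and the pattern has dimension at least $4/3$. For an inviscid bubble the constant depends on a scale-invariant lower bound for the width of sharply curved necks. For the two-sided (Mullins--Sekerka) model no geometric hypothesis is needed. We also prove that surface tension can only delay the instability. For every unstable viscosity ratio, a star-shaped solution with enough rotational symmetry that stays near a circle is exactly a circle. Every noncircular inviscid bubble with threefold or higher symmetry breaks down or develops unbounded slopes.
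\end{abstract}
\maketitle

\section{Introduction.}

When a fluid is injected into a more viscous one in a Hele-Shaw cell, the interface breaks into fingers (Saffman and Taylor \cite{ST}). Surface tension damps short waves, and linear theory selects a wavelength of the order of the capillary length (Chuoke \emph{et al.} \cite{CMP}; Paterson \cite{Pa}). In the radial geometry, computations \cite{HLS} and experiments \cite{PS} show repeated tip splitting and a branched pattern of dimension about $1.7$.

The global rigorous theory is mostly about stable situations. Without injection, a near-circular bubble relaxes to a circle (Constantin and Pugh \cite{CP} for one phase; Ye and Tanveer \cite{YT1} for two). Translating bubbles are treated in \cite{YT2,GGPS,GGHPS}, and injection of the \emph{more} viscous fluid in \cite{CCS,Li}. For the unstable flow, Otto \cite{Ot} bounded the growth of the mixing zone in a channel by the mobility ratio; that bound degenerates for an inviscid bubble. Kesten \cite{Ke} proved that the dimension is at least $3/2$ in the related lattice model of diffusion-limited aggregation. Without surface tension, expanding ellipses play a distinguished role \cite{Ho,DF}.

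The present paper takes up the case left aside in \cite{CP,YT1}, injection of the less viscous fluid. We ask how fine the fingers can become, and whether any noncircular bubble can avoid them. We know of no earlier sublinear bound on the perimeter in this setting, and of no result that applies to every noncircular shape in a symmetry class.

Let $B(t)$ be the bubble, $\Gamma(t)$ its boundary and $\Omega(t)$ its exterior. The normal ${\bf n}$ points into $\Omega$, the curvature $\kappa$ is positive for a disc, and $U$ is the normal velocity. The perimeter is $L(t)$ and the area is $\cS(t)$. The viscosities are $\mu_1$ outside and $\mu_2$ inside, with $\mu_1>\mu_2\ge0$ and $\mu_1+\mu_2=1$, and $A_\mu=\mu_1-\mu_2$. With surface tension $\sigma>0$ and a source of strength $Q>0$ at the origin, inside the bubble, the equations are
\begin{equation*}
\mu_i{\bf u}=-\nabla p_i,\qquad \nabla\cdot{\bf u}=Q\delta_0,\qquad {\bf u}\to0\ \text{at }\infty,\tag{A.1}
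\end{equation*}
\begin{equation*}
p_2-p_1=\sigma\kappa,\qquad U={\bf u}\cdot{\bf n}\quad\text{on }\Gamma .\tag{A.2}
\end{equation*}
A \emph{solution} always means a smooth family of Jordan curves.

\begin{definition}
Let $G=\log|x|+O(1)$ be the Green function of $\Omega$ with pole at infinity, extended by zero to $B$. For a function $f$ on $\Gamma$, let $\tilde f$ be its bounded harmonic extension to both sides.
\end{definition}

If $\mu_2=0$, the position of the source is irrelevant, and (A.1)--(A.2) is the case $\nu=0$ of
\begin{equation*}
U=\frac{Q}{2\pi}\partial_nG+\sigma\big(\partial_n\tilde\kappa|_{\Omega}-\nu\,\partial_n\tilde\kappa|_{B}\big),\qquad 0\le\nu\le1. \tag{B}
\end{equation*}
For $\nu>0$, (B) is the two-sided Mullins--Sekerka model of a growing crystal \cite{MS}, where $\nu$ is the ratio of the conductivities. In all cases $\cS(t)=\cS(0)+Qt$.

\begin{definition}
The capillary length is $\ell=(\sigma\sqrt{\cS}/Q)^{1/2}$.
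\end{definition}

\begin{definition}\label{defneck}
The neck constant of $\Gamma$ is the largest $m\in(0,1]$ with the following property. If an arc $\gamma\subset\Gamma$ has length $|\gamma|\le\ell$ and total curvature $\int_\gamma|\kappa|\,ds\in[\frac1{20},\frac15]$, then its collar
$$\{z+\lambda{\bf n}_\gamma:\ z\in\gamma,\ 0<\lambda<m|\gamma|\}$$
lies in $\Omega$. Here ${\bf n}_\gamma$ is the normal at the midpoint of $\gamma$.
\end{definition}

\begin{note}
Every smooth Jordan curve has a positive neck constant. It is small only if the outer fluid is nearly pinched off where the interface is curved on the capillary scale or below. It does not restrict the curvature, the thickness of the bubble, or the width of gently curved fjords.
\end{note}

The main new tool is a modified energy. From the perimeter we subtract the logarithmic energy of an equilibrium measure whose density is bounded above. The added term charges fast fingertips against the growth of the capacity, and the logarithm of the capacity can only grow slowly. Constrained equilibrium measures come from approximation theory \cite{Ra}. The link between fast tips and the growth of the radius is used heuristically for aggregation in \cite{TS}. Our first result is the following.

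\begin{theorem}\label{thmA}
There is an absolute constant $C$ with the following property. Let $\Gamma$ solve (B) on $[0,t]$, and let $m\in(0,1]$. Suppose that $\nu\ge m$, or that the neck constant is at least $m$ on $[0,t]$. Then, with $\cS$ and $\ell$ evaluated at time $t$,
\begin{equation}\label{main}
L(t)\le 2L(0)+Cm^{-6}\Big(\sqrt{\cS}+\frac{\cS}{\ell}\log^{1/4}\Big(2+\frac{\cS}{\ell^2}\Big)\Big).
\end{equation}
\end{theorem}

For fixed $m$, this gives $2\diam B\le L=O(t^{3/4}\log^{1/4}t)$. So $\cS/L$ is at least of order $\ell$, and $\cS$ is at least of order $(\diam B)^{4/3}$, both up to logarithms. On a fixed time interval it gives $L=O(\sigma^{-1/2}|\log\sigma|^{1/4})$ as $\sigma\to0$. The order $\cS/\ell$ is the perimeter of a dense pattern of fingers of the most unstable wavelength.

For the second result, put $\rho=\sqrt{\cS/\pi}$. We call the bubble star-shaped if
$$\Gamma(t)=\{\rho\,e^{h(\theta,t)+i\theta}\}$$
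with $h$ smooth. It is $k$-fold symmetric if it is invariant under rotation by $2\pi/k$.

\begin{theorem}\label{thmB}
Let $\Gamma$ be a global solution of (A.1)--(A.2) that is star-shaped for all large $t$. In each of the following cases, $\Gamma(t)$ is a circle for every $t\ge0$.
\begin{enumerate}
\item[(a)] The solution is $k$-fold symmetric with $k>2/A_\mu$, and $|h|\le\eta$ for large $t$. Here $\eta>0$ depends only on $A_\mu$.
\item[(b)] $\mu_2=0$, $h_\theta$ stays bounded, and $h\to0$ uniformly as $t\to\infty$.
\item[(c)] $\mu_2=0$, $h_\theta$ stays bounded, and the solution is $k$-fold symmetric with $k\ge3$.
\end{enumerate}
\end{theorem}

Thus injection reverses the conclusion of \cite{YT1}. At each instant all but finitely many modes are damped, and yet in these classes the circle attracts no other solution, however large $\sigma$ is. In (c) there is no smallness assumption, so the instability cannot saturate in wrinkles of bounded slope.

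\medskip
\begin{remark}
We state the limits of these results. Both concern smooth solutions, and we do not claim that these are global. Theorem \ref{thmA} does not cover a viscous bubble, and we do not prove that its exponent is attained. For $\nu=0$ we have not removed the neck constant; the theorem then says that faster growth of $L$ forces necks to degenerate. Heuristically, a front of small circular arcs separated by very thin fjords can hold a high pressure with little dissipation, so we expect Proposition \ref{propF} to fail without this constant.
\end{remark}
\medskip

In \S2 we rewrite the equations and reduce the theorems to five propositions. In \S3 we prove geometric lemmas, and in \S4 the two energy estimates. In \S5 we show that a solution which stays near a circle converges to it too fast to be different from it. Standard facts are proved in the appendix.

\section{Equivalent evolution equations}

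\subsection{Constrained capacity.}
In discussing (B) we measure length in units of $\sigma/Q$ and time in units of $\sigma^2/Q^3$. Then $\sigma=Q=1$ and $\ell=\cS^{1/4}$. Let $d\omega=\frac1{2\pi}\partial_nG\,ds$ be harmonic measure from infinity, and put
$$\langle f\rangle=\int_\Gamma f\,d\omega,\qquad
\cD(f,g)=\int_\Omega\nabla\tilde f\cdot\nabla\tilde g+\nu\int_B\nabla\tilde f\cdot\nabla\tilde g,\qquad \cD(f)=\cD(f,f).$$
By Green's formula, (B) is equivalent to
\begin{equation}\label{weak}
\int_\Gamma fU\,ds=\langle f\rangle-\cD(f,\kappa)\qquad\text{for all }f\in C^1(\Gamma).
\end{equation}
In particular $dL/dt=\langle\kappa\rangle-\cD(\kappa)$.

\begin{definition}
For $0<a<\cS$, let
$$J_a(B)=\max\Big\{\frac1{2a}\iint\log|x-y|\,\psi(x)\psi(y)\,dx\,dy:\ 0\le\psi\le1_B,\ \int\psi=a\Big\}.$$
\end{definition}

The maximum exists by weak-$*$ compactness. Taking $\psi$ constant on $B$ and comparing $B$ with a disc gives the lower bound in
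\begin{equation}\label{Jbounds}
\frac a2\Big(\log\sqrt{\cS/\pi}-\frac12\Big)\le J_a(B)\le\frac a2\log L .
\end{equation}
The upper bound follows from $\diam B\le L$.

\begin{lemma}\label{lemv}
At each time there is $v\in C^1(\mathbb R^2)$ with
$$G\le v,\qquad 0\le\Delta v\le 2\pi/a,\qquad \cD(v)\le2\pi\langle v\rangle .$$
The function $J_a(B(t))$ is locally Lipschitz, and $dJ_a/dt=\int_\Gamma vU\,ds$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $\psi$ be a maximizer. By first-order optimality there is a constant $c$ such that $v=a^{-1}\log|\cdot|*\psi-c$ satisfies $\psi=1$ a.e.\ on $B\cap\{v>0\}$ and $\psi=0$ a.e.\ on $\{v<0\}$. The open set $\{v<0\}$ is bounded and $v$ is harmonic there, so it is empty. In $\Omega$ the function $v-G$ is bounded and harmonic. Hence $v-G=\tilde v\ge0$ there, and
$$\int_\Omega|\nabla\tilde v|^2=\int_\Gamma v\,\partial_n(G-v)\,ds=2\pi\langle v\rangle-\int_B\big(|\nabla v|^2+v\Delta v\big).$$
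Dirichlet's principle in $B$ and $\nu\le1$ give $\cD(v)\le2\pi\langle v\rangle$.

The logarithmic kernel is negative definite on functions of mean zero. So if $\psi'$ is a maximizer for another domain $B'$,
$$J_a(B')-J_a(B)\le\int v(\psi'-\psi)\le\int_{B'}v-\int_Bv .$$
Since $a<\cS$, the function $v$ vanishes somewhere in $B$, and $|\nabla v|\le Ca^{-1/2}$. Thus $v$ is locally bounded, uniformly on compact time intervals. This gives the Lipschitz property. Taking $B'=B(t\pm\delta)$ and $\delta\to0$ identifies the derivative wherever it exists.
\end{proof}

\subsection{Self-similar variables.}
Consider a star-shaped solution of (A.1)--(A.2). We use $\tau=\log\rho$ as time and denote $d/d\tau$ by a prime. Put
$$\eps=\frac{2\pi\sigma}{Q\rho},\qquad w=\frac{e^{2h}-1}2,\qquad \alpha=\arctan h_\theta .$$
Then $\eps'=-\eps$, and $w$ has mean zero. In these variables $\kappa$ denotes the curvature of the rescaled curve $r=e^h$, so that
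\begin{equation}\label{kappa}
e^h\kappa=\cos\alpha-(\sin\alpha)_\theta .
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(0,2\pi)$. Fourier coefficients are normalized by $\|f\|^2=\sum|\hat f(j)|^2$. The $H^r$ norm is $\|\cdot\|_r$, and $\Lambda$ is the multiplier $|j|$.

The conformal variables $(\theta,y)$, with $y=\log(|x|/\rho)$, map $\Gamma$ to the graph $y=h(\theta)$ on a cylinder. Let $\cG_1,\cG_2\ge0$ be the Dirichlet--Neumann operators of the regions above and below this graph. Put
$$\cG=(\mu_1\cG_1^{-1}+\mu_2\cG_2^{-1})^{-1}$$
on functions of mean zero, and $\cG1=0$. The functions $2\pi p_i/Q+\mu_iy$ are bounded and harmonic, and their jump across the graph is $\Phi=\eps\kappa-A_\mu h$. Therefore (A.1)--(A.2) becomes
\begin{equation}\label{weq}
w'+2w=-\cG\Phi .
\end{equation}
Here $\Phi$ is the $L^2$ gradient, with respect to $w$, of
$$E=\eps\Big(\frac L\rho-2\pi\Big)-\frac{A_\mu}2\int_0^{2\pi}\!\!\int_0^{w}\log(1+2\lambda)\,d\lambda\,d\theta .$$
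With $\cD_0=(\Phi,\cG\Phi)$ we obtain
\begin{equation}\label{Eid}
-E'=\cD_0+2(\Phi,w)+\eps\Big(\frac L\rho-2\pi\Big).
\end{equation}

\begin{definition}
We set
$$X=\int_0^{2\pi}(\sec\alpha-1)\,d\theta,\qquad X_2=\int_0^{2\pi}(\sec\alpha-\cos\alpha)\,d\theta,\qquad Z=\cD_0+\eps X+\|w\|^2 .$$
\end{definition}

\begin{note}
We have $X\le X_2\le2X$, $\|\sin\alpha\|^2\le X_2$ and $\|1-\cos\alpha\|^2\le X$.
\end{note}

\subsection{Main results.}

\begin{prop}\label{propF}
Under the hypotheses of Theorem \ref{thmA}, with $\sigma=Q=1$, the following hold with an absolute constant $C$. If $\cS\le9$, then $dL/dt\le C\cS^{-1/2}+Cm^{-3}$. If $\cS\ge9$ and $0<a\le\cS^{3/4}$, then for almost every time
$$\frac d{dt}\Big(L-\frac{J_a}{2\pi}\Big)+\frac14\cD(\kappa)\le Cm^{-6}a^{-1/3}.$$
\end{prop}

\begin{prop}\label{propE}
There are $\eta,c,C>0$, depending only on $A_\mu$, such that if $|h|\le\eta$ and $\eps\le\eta$, then
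$$E'+\beta E+cZ\le C\sum_{1\le j\le2/A_\mu}|\hat w(j)|^2\qquad\text{for }\beta=0\text{ and }\beta=\tfrac74 .$$
\end{prop}

\begin{prop}\label{propdecay}
Let $p>7/4$ and $c>0$. Suppose that for large $\tau$ we have $|h|\le\eta$ and $E'+\beta E+cZ\le C\eps^p$ for $\beta=0,\frac74$. Then
\begin{equation}\label{Zp}
\int_\tau^\infty Z=O(\eps^p).
\end{equation}
\end{prop}

\begin{prop}\label{propmoments}
In cases (b) and (c) of Theorem \ref{thmB}, after a translation of the origin, $h\to0$ uniformly and \eqref{Zp} holds for every $p$.
\end{prop}

\begin{prop}\label{propunique}
If $|h|\le\eta$ for large $\tau$ and \eqref{Zp} holds for every $p$, then $\Gamma(t)$ is a circle for all $t\ge0$.
\end{prop}

The first two propositions are proved in \S4 and the other three in \S5.

\medskip
\noindent{\bf Proof of Theorem \ref{thmA}:}
Take $\sigma=Q=1$. While $\cS\le9$, the perimeter increases by at most $Cm^{-3}\sqrt\cS$. Divide the remaining time into intervals $[t_i,t_{i+1}]$ on which the area doubles; the last may be shorter. Put $\cS_i=\cS(t_i)\ge9$ and $a_i=(\cS_i/\log\cS_i)^{3/4}$. The left side of \eqref{Jbounds} is nonnegative for $\cS\ge9$. So Proposition \ref{propF} gives, for $t_i\le t'\le t_{i+1}$,
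$$L(t')\le L(t_i)+\frac{a_i}{4\pi}\log L(t')+Cm^{-6}\cS_i^{3/4}\log^{1/4}\cS_i .$$
Let $L_*=\max_{[0,t]}L$ and $b=\frac1{4\pi}\sum a_i$. The sums over $i$ are dominated by geometric series, so $b\le C(\cS/\log\cS)^{3/4}$ and
$$L_*\le L(0)+b\log L_*+Cm^{-6}\cS^{3/4}\log^{1/4}\cS .$$
Since $b\log L_*\le L_*/2+b\log(2b)$, this gives \eqref{main}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}:}
In case (a) the sum in Proposition \ref{propE} vanishes by symmetry. Proposition \ref{propdecay} then gives \eqref{Zp} for every $p$. In cases (b) and (c) we use Proposition \ref{propmoments} instead. In all cases Proposition \ref{propunique} applies. \hfill$\square$

\section{Preliminary Lemmas}

In this section $\Gamma$ is a fixed curve, and either $\nu\ge m$ or its neck constant is at least $m$. All constants are absolute. We write $D(x,r)$ for discs and $d(x)$ for the distance to $\Gamma$. We fix
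$$0<s\le\min(\ell,\ \diam\Gamma/100)$$
and define the local dissipation by
$$M(x,r)^2=\int_{D(x,r)\cap\Omega}|\nabla\tilde\kappa|^2+\nu\int_{D(x,r)\cap B}|\nabla\tilde\kappa|^2 .$$

The first lemma says that small features must dissipate. It is in the spirit of Sch\"atzle's theory \cite{Sc} of curvature given by a Sobolev function, but it needs no bound on the length.

\begin{lemma}\label{lemflat}
There is $c_0>0$ such that every arc through $y\in\Gamma$ of length at most $c_0\min(s,m^{3/2}/M(y,s))$ has total curvature less than $1/10$.
\end{lemma}

\begin{proof}
Suppose not. Let $z(\xi)$, $\xi\in\mathbb R$, be a periodic counterclockwise arclength parametrization. Put $\gamma_\xi=z([\xi,\xi+r])$ and $T(\xi)=\int_{\gamma_\xi}|\kappa|\,ds$. We can choose the parametrization and $r$ so that
$$T(0)=\tfrac1{10},\qquad |z(0)-y|\le c_0s,\qquad r\le c_0\min(s,m^{3/2}/M(y,s)).$$
Put $\delta=c_0m$. For small $c_0$ we have $D(z(0),400r)\subset D(y,s)$.

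Call $\xi$ admissible if $\gamma_\xi\subset D(z(0),200r)$ and $T(\xi)\in[\frac1{20},\frac15]$. Then $\gamma_\xi$ is a graph of slope at most $1/4$. The trace and Poincar\'e inequalities give
\begin{equation}\label{trace}
\int_{\gamma_\xi}|\kappa-k_\xi|\,ds\le Cm^{-1/2}rM(y,s)\le C\delta .
\end{equation}
If the neck constant is at least $m$, we take for $k_\xi$ the mean of $\tilde\kappa$ over the collar of $\gamma_\xi$. This collar is a bi-Lipschitz image of an $r\times mr$ rectangle. If $\nu\ge m$, we take the mean of $\tilde\kappa$ over $D(z(0),400r)$. In both cases $T(\xi)=r|k_\xi|+O(\delta)$.

\emph{Case 1: the neck constant is at least $m$.} If $\xi,\xi'$ are admissible and $|\xi-\xi'|\le r/2$, the arcs overlap, and \eqref{trace} gives $r|k_\xi-k_{\xi'}|=O(\delta)$. By continuity of $T$, all $\xi\in[0,190r]$ are admissible, and $\int_0^{190r}|\kappa-k_0|\,d\xi=O(\delta)$. After scaling by $r$, the arc $z([0,190r])$ is therefore $O(\delta)$-close in $C^1$ to a circle traversed about three times. The radius of this circle is $1/|k_0|=(10+O(\delta))r$.

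The arc is injective, since $L>190r$. Consider $z(30r)$ and the point one turn later on the same ray from the centre. They are distinct, their distance is $O(\delta r)$, and their normals agree with the same direction along the ray up to $O(\delta)$. Since $\delta=c_0m$, for small $c_0$ one of them lies in the collar of the arc $\gamma_\xi$ centred at the other. This is impossible.

\emph{Case 2: $\nu\ge m$.} Now $k_\xi=k$ does not depend on $\xi$. By continuity, $T(\xi)=\frac1{10}+O(\delta)$ for as long as $\gamma_\xi$ stays in $D(z(0),200r)$. Put $R=1/|k|=(10+O(\delta))r$ and $c(\xi)=z(\xi)-{\bf n}(\xi)/k$. Then
$$|z-c|=R,\qquad c_\xi=(1-\kappa/k)z_\xi .$$
By \eqref{trace}, $c$ moves by $O(\delta r)$ over any admissible parameter interval of length $190r$.

Suppose $\xi_1>0$ is the first value with $|c(\xi_1)-c(0)|=\sqrt\delta\,r$. Up to $\xi_1$ the curve stays in $D(z(0),30r)$. So all these values are admissible, and $\xi_1>190r$. Use polar coordinates about $c(0)$, with angle $\phi$. The arcs $z([0,190r])$ and $z([\xi_1-190r,\xi_1])$ are graphs over angular intervals longer than $4\pi$. Their radii are
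$$R+O(\delta r)\qquad\text{and}\qquad R+\sqrt\delta\,r\cos(\phi-\phi_0)+O(\delta r),$$
so they intersect. Since $\Gamma$ is simple, $c$ has only one value at the common point. Hence $|c(\xi_1)-c(0)|=O(\delta r)$, which is false for small $c_0$.

So $\xi_1$ does not exist, and $\Gamma\subset D(z(0),30r)$. This contradicts $\diam\Gamma\ge100s$.
\end{proof}

\begin{lemma}\label{lempressure}
If $x\in\Omega$ and $s/2\le d(x)\le s$, then
$$|\tilde\kappa(x)|\le C_1\big(s^{-1}+m^{-3/2}M(x,10s)\big).$$
\end{lemma}

\begin{proof}
Put $M=M(x,10s)$, $K=s^{-1}+m^{-3/2}M$, $r_0=c_0\min(s,m^{3/2}/M)$ and $r_1=r_0/100$. By Lemma \ref{lemflat}, every arc of length $r_0$ that meets $D(x,9s)$ has total curvature less than $1/10$.

We first show that
\begin{equation}\label{nearbd}
|\tilde\kappa(z)|\le CK\qquad\text{if }z\in\Omega\cap D(x,3s)\text{ and }d(z)=r_1 .
\end{equation}
Let $y\in\Gamma$ be nearest to $z$, and let $\gamma$ be the arc of length $r_0$ centred at $y$. Let $P$ be the part of $D(y,r_1/1000)$ that lies strictly on the same side of $\gamma$ as $z$.

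Suppose $P$ contains a point $y'\in\Gamma$. The arc of length $r_1$ centred at $y'$ is disjoint from $\gamma$, because arcs of length $r_0$ are nearly straight. It is itself nearly straight and lies on one side of $\gamma$, so it is nearly parallel to $\gamma$. It therefore crosses the open segment from $y$ to $z$, which lies in $\Omega$. This contradiction shows that $P\subset\Omega$.

The mean of $\kappa$ over $\gamma\cap D(y,r_1/1000)$ is $O(1/r_1)$. By the trace inequality, the mean of $\tilde\kappa$ over $P$ differs from it by $O(M)$. The set $P\cap D(z,r_1)$ occupies a fixed fraction of both $P$ and $D(z,r_1)$. Poincar\'e's inequality and the mean value property now give \eqref{nearbd}.

Next let $x_0\in\Gamma$ be nearest to $x$, and write $d=d(x)$. For $\lambda\in(\frac78d,\frac98d)$, let $x_\lambda$ be the point of $\partial D(x_0,\lambda)$ on the ray from $x_0$ through $x$. The interior gradient estimate gives $|\tilde\kappa(x)-\tilde\kappa(x_\lambda)|\le CM$. The circle $\partial D(x_0,\lambda)$ meets $\Gamma$. Follow it from $x_\lambda$ until the distance to $\Gamma$ first equals $r_1$. By \eqref{nearbd},
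$$|\tilde\kappa(x)|\le CK+\int_{\Omega\cap\partial D(x_0,\lambda)}|\nabla\tilde\kappa| .$$
The average of the last term over $\lambda$ is at most $CM$, by Cauchy--Schwarz.
\end{proof}

The next lemma compares the field energy near $\Gamma$ with the function $v$ of Lemma \ref{lemv}. Its point is the small factor $N^{-1/2}$.

\begin{lemma}\label{lemgreen}
Let $e_s=\int_{\{d<s\}}|\nabla G|^2$. Then $e_s\le C$. If $N\ge12$ and $Ns\le\diam\Gamma/2$, then
$$e_s\le CN^{-1/2}\big(\langle v\rangle+N^2s^2/a\big).$$
\end{lemma}

\begin{proof}
Let $g(x,r)=\sup_{D(x,r)}G$, and let $\{x_i\}$ be a maximal $s$-separated subset of $\Gamma$. The discs $D(x_i,2s)$ cover $\{d<s\}$, and the discs $D(x_i,8s)$ have bounded overlap. By Lemma \ref{lempot}(i),(ii),
$$e_s\le C\sum_i g(x_i,4s)^2\le C\sum_ig(x_i,4s)\,\omega(D(x_i,8s))\le C\int_\Gamma g(x,12s)\,d\omega(x).$$
By (ii) the integrand is bounded. By (iii), the inequality $G\le v$, and (iv), it is also at most $CN^{-1/2}(v(x)+N^2s^2/a)$.
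\end{proof}

\section{Energy estimates}

\noindent{\bf Proof of Proposition \ref{propF}:}
Write $\cD=\cD(\kappa)$, and let $s$ be as in \S3. Let $\chi=\min(1,(2-2d/s)_+)$, and put $\zeta=\chi\,(\tilde\kappa-C_1/s)_+$ in $\Omega$. By Lemma \ref{lempressure} and Fubini's theorem,
$$\int_\Omega|\nabla\zeta|^2\le2\cD+\frac{C}{m^3s^2}\int M(x,10s)^2\,dx\le Cm^{-3}\cD .$$
Green's formula gives $2\pi\langle(\kappa-C_1/s)_+\rangle=-\int_\Omega\nabla\zeta\cdot\nabla G$. Therefore
\begin{equation}\label{over}
\langle\kappa\rangle\le\frac{C_1}s+C(m^{-3}\cD e_s)^{1/2}\le\frac{C_1}s+\frac{\cD}4+Cm^{-3}e_s .
\end{equation}
Note that $\diam\Gamma\ge\sqrt\cS$. If $\cS\le9$, we take $s=\sqrt\cS/100$ and use $e_s\le C$. This proves the first statement.

Now let $\cS\ge9$. By \eqref{weak} and Lemma \ref{lemv},
$$\frac d{dt}\Big(L-\frac{J_a}{2\pi}\Big)=\langle\kappa\rangle-\cD-\frac{\langle v\rangle}{2\pi}+\frac{\cD(v,\kappa)}{2\pi}.$$
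The last term is at most $\cD/2+\cD(v)/(8\pi^2)\le\cD/2+\langle v\rangle/(4\pi)$. Together with \eqref{over}, this gives
\begin{equation}\label{almost}
\frac d{dt}\Big(L-\frac{J_a}{2\pi}\Big)+\frac\cD4\le\frac{C_1}s+Cm^{-3}e_s-\frac{\langle v\rangle}{4\pi}.
\end{equation}
Take $N=C_2m^{-6}$, with $C_2\ge50$ a large absolute constant, and $s=a^{1/3}/(2N)$. Since $a^{1/3}\le\cS^{1/4}=\ell\le\diam\Gamma$, the conditions on $s$ and $N$ in \S3 hold. For large $C_2$, Lemma \ref{lemgreen} gives
$$Cm^{-3}e_s\le\frac1{4\pi}\big(\langle v\rangle+a^{-1/3}\big).$$
Hence the right side of \eqref{almost} is at most $Cm^{-6}a^{-1/3}$. \hfill$\square$

\medskip
We turn to the self-similar variables. Let $w^\flat$ be the projection of $w$ on the modes $|j|\le N$, where $N$ is now an integer to be chosen. Put $S=\eps X+\|w\|^2$.

\begin{lemma}\label{lemvirial}
Suppose $|h|\le\eta$ and $\eps\le\eta\le1/10$. Then
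\begin{align}
\eps(L/\rho-2\pi)&=\eps X+O(\eta)S,\qquad E=\eps X-\tfrac12A_\mu\|w\|^2+O(\eta)S,\label{v1}\\
(\Phi,w)&=\eps X_2-A_\mu\|w\|^2+O(\eta)S,\label{v2}\\
(\Phi,w^\flat)&=-A_\mu\|w^\flat\|^2+O_N(\eta^{1/2})S.\label{v3}
\end{align}
Moreover, for every $\varphi$ of mean zero,
\begin{equation}\label{v4}
|(\Phi,\varphi)|\le\cD_0^{1/2}\|\varphi\|_*,\qquad\text{where }\ \|\varphi\|_*^2=\sum_{j\ne0}\Big(\frac1{|j|}+2\eta\Big)|\hat\varphi(j)|^2 .
\end{equation}
No bound on the slope is assumed.
\end{lemma}

\begin{proof}
We have $L/\rho=\int e^h\sec\alpha$. Since $w$ has mean zero, both $\int(e^h-1)$ and $\int\sinh h$ are $O(\|w\|^2)$. This gives \eqref{v1}. Using $e^{-h}w=\sinh h$ and \eqref{kappa},
$$(\kappa,w)=\int\sinh h\cos\alpha+\int\cosh h\,(\sec\alpha-\cos\alpha)=X_2+O(\eta X+\|w\|^2).$$
Since $h=w(1+O(\eta))$, this gives \eqref{v2}. Similarly,
$$(\kappa,w^\flat)=\int(e^{-h}\cos\alpha-1)w^\flat+\int e^{-h}(w^\flat_\theta-h_\theta w^\flat)\sin\alpha .$$
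This is $O_N(\|w\|^2+\eta X+\|w\|X^{1/2})$, and multiplying by $\eps$ gives \eqref{v3}.

By Thomson's principle, $(\varphi,\cG_i^{-1}\varphi)$ is the least squared $L^2$ norm of a divergence-free field on side $i$ with flux $\varphi\,d\theta$ through the graph. Take the field $\varphi(\theta)\partial_y$ in the strip $|y|\le\eta$, continued by a harmonic gradient outside. This shows that $(\varphi,\cG^{-1}\varphi)\le\|\varphi\|_*^2$. Then \eqref{v4} follows from Cauchy--Schwarz.
\end{proof}

\noindent{\bf Proof of Proposition \ref{propE}:}
Let $\lambda=-1/4$ if $\beta=0$, and $\lambda=13/16$ if $\beta=7/4$. In both cases
$$\lambda X_2+(1-\beta)X\ge X/16,\qquad \beta/2-\lambda\ge1/16 .$$
Put $\varphi=-(1-\frac\lambda2)w-(1+\frac\lambda2)w^\flat$. By \eqref{v4}, for $0<\delta<1/2$,
$$(1-\delta)\cD_0\ge2(\Phi,\varphi)-\|\varphi\|_*^2/(1-\delta).$$
We insert this in \eqref{Eid}, and use $2(w+\varphi)=\lambda w-(2+\lambda)w^\flat$ and \eqref{v1}--\eqref{v3}. The result is
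\begin{multline*}
-E'-\beta E-\delta\cD_0\ge\frac{\eps X}{16}+A_\mu\Big(\frac\beta2-\lambda\Big)\|w\|^2+A_\mu(2+\lambda)\|w^\flat\|^2\\
-\frac{\|\varphi\|_*^2}{1-\delta}-C_N\eta^{1/2}S .
\end{multline*}
Apart from the last term, the coefficient of $|\hat w(j)|^2$ on the right is at least
$$2A_\mu-\frac4{1-\delta}\Big(\frac1{|j|}+2\eta\Big)\quad\text{if }|j|\le N,\qquad
\frac{A_\mu}{16}-4\Big(\frac1N+2\eta\Big)\quad\text{if }|j|>N .$$
Choose $\delta$ small, then $N$ large, then $\eta$ small. These coefficients are then uniformly positive for all integers $|j|>2/A_\mu$, and the last term is absorbed. \hfill$\square$

\section{Decay and uniqueness of near-circular solutions}

In this section constants may depend on the solution, and estimates are stated for large $\tau$.

\begin{lemma}\label{lemslope}
At any time when $|h|\le\eta$ and $Z\le\eps^{13/8}$, we have
$$\|h\|_{C^1}\le C\eps^{1/16},\qquad \|w\|_2\le CZ^{1/2}/\eps .$$
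\end{lemma}

\begin{proof}
By \eqref{v4}, $\Phi$ is within $C\cD_0^{1/2}$ of its mean in $L^2$. Hence $\|\kappa-\bar\kappa\|\le CZ^{1/2}/\eps$, where $\bar\kappa$ is the mean of $\kappa$ in $\theta$. Integrating \eqref{kappa} gives the same bound for $|\bar\kappa-1|$. Then \eqref{kappa} gives $\|(\sin\alpha)_\theta\|\le CZ^{1/2}/\eps$. Since $\sin\alpha$ vanishes somewhere,
$$\sup\sin^2\alpha\le2\|\sin\alpha\|\,\|(\sin\alpha)_\theta\|\le CZ\eps^{-3/2}\le C\eps^{1/8}.$$
Both claims follow, because $h$ also vanishes somewhere.
\end{proof}

\noindent{\bf Proof of Proposition \ref{propdecay}:}
By \eqref{v1}, $E$ is bounded below and $|E|\le CZ$. The inequality with $\beta=0$ shows that $Z$ is integrable and that $E$ has a limit. This limit must be zero. Hence
\begin{equation}\label{ZE}
c\int_\tau^\infty Z\le E(\tau)+C\eps^p .
\end{equation}
The inequality with $\beta=7/4$ gives $E\le C\eps^{7/4}$.

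We claim that $E\le o(1)Z$ as $\tau\to\infty$. This is clear at times when $Z>\eps^{13/8}$. At the other times Lemma \ref{lemslope} applies, so Lemma \ref{lemvirial} holds with $\eta=o(1)$. Also
$$X-\tfrac12X_2=\tfrac12\int(1-\cos\alpha)^2\sec\alpha=o(1)X .$$
Thus $E=\frac12(\Phi,w)+o(1)Z$. For each fixed $N$, \eqref{v3} and \eqref{v4} give
$$(\Phi,w)=(\Phi,w^\flat)+(\Phi,w-w^\flat)\le\big(N^{-1/2}+o(1)\big)Z .$$
Since $N$ is arbitrary, the claim follows.

For large $\tau$ we therefore have $E'+(p+1)E\le E'+cZ\le C\eps^p$. Hence $E\le C\eps^p$, and \eqref{ZE} gives \eqref{Zp}. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{propmoments}:}
We use the harmonic moments of Richardson \cite{Ri}. For $j\ge1$ put
$$I_j=\int_0^{2\pi}\frac{e^{(2-j)h}-1}{2-j}\,e^{-ij\theta}\,d\theta,$$
where the quotient means $h$ if $j=2$. Since $\mu_2=0$, Green's identity on the physical curve gives
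$$\frac d{dt}(\rho^{2-j}I_j)=\int_\Gamma z^{-j}U\,ds=\sigma\int_\Gamma\kappa\,\partial_nz^{-j}\,ds=\sigma j(j+1)\int_\Gamma z^{-j-2}z_s^2\,ds .$$
After rescaling,
$$I_j'+(2-j)I_j=-\eps j(j+1)\int_0^{2\pi}e^{-(j+1)h-2i\alpha}\sec\alpha\;e^{-ij\theta}\,d\theta .$$
The integral vanishes when $h=0$. Since $h_\theta$, and hence $h$, is bounded,
\begin{equation}\label{Ij}
|I_j'+(2-j)I_j|\le C_j\eps\big(\|w\|+X^{1/2}\big)\le C_j\min\big(\eps,(\eps Z)^{1/2}\big).
\end{equation}

\emph{Case (c) reduces to case (b).} By symmetry $I_1=I_2=0$. For $j\ge3$, the boundedness of $I_j$ and \eqref{Ij} force $I_j=O(\eps)$. Let $h_\infty$ be a uniform limit of $h$ along a sequence $\tau\to\infty$, and let $K=\{r<e^{h_\infty}\}$. This domain has area $\pi$, and all its $I_j$ vanish. For small $\zeta$,
$$\int_K\frac{dA(z)}{z-\zeta}+\pi\bar\zeta=\sum_{j\ge1}I_j\zeta^{j-1}=0 .$$
The left side is holomorphic in $K$ and continuous, so it vanishes on $\overline K$. At a point $\zeta\in\overline K$ farthest from the origin we get
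$$\int_K\operatorname{Re}\frac{\zeta}{\zeta-z}\,dA=\pi|\zeta|^2 .$$
The integral over the disc $|z|<|\zeta|$ has the same value, and the integrand is positive in that disc. So $K$ is that disc (compare \cite{ASZ}), and $h_\infty=0$. By Arzel\`a--Ascoli, $h\to0$ uniformly.

\emph{Case (b).} Now $I_2\to0$, so \eqref{Ij} gives $I_2=O(\eps)$ and $I_1=O(\tau\eps)$. For $j=1,2$ we have $|\hat w(j)|\le C|I_j|+C\|w\|^2$. Since $w\to0$, Proposition \ref{propE} gives
\begin{equation}\label{forced}
E'+\beta E+\tfrac c2Z\le C\big(|I_1|^2+|I_2|^2\big).
\end{equation}
By Proposition \ref{propdecay}, \eqref{Zp} holds with $p=15/8$. Then \eqref{Ij} shows that $\rho I_1=\int_Bz^{-1}dA$ has a limit.

Moving the origin to $z_0$ changes this integral by $-\pi\bar z_0+o(1)$. It preserves the hypotheses for large $t$, because $|z_0|/\rho\to0$. We may therefore assume that $\rho I_1\to0$, and \eqref{Zp} with $p=15/8$ holds for the new origin too.

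Suppose \eqref{Zp} holds for some $p\ge15/8$. Integrate \eqref{Ij} from infinity, using Cauchy--Schwarz on unit intervals. This gives $|I_1|+|I_2|=O(\eps^{(p+1)/2})$. By \eqref{forced} and Proposition \ref{propdecay}, \eqref{Zp} holds with $p+1$. Induction finishes the proof. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{propunique}:}
Write \eqref{weq} as
$$w'+\cL w=R,\qquad \cL=\eps\Lambda(\Lambda^2-1)-A_\mu\Lambda+2,$$
where
$$R=-(\cG-\Lambda)\Phi-\Lambda\big(\eps\kappa_2-A_\mu(h-w)\big),\qquad \kappa_2=\kappa-1-(\Lambda^2-1)w .$$
Here $\kappa_2=b_1(w,w_\theta)w_{\theta\theta}+b_2(w,w_\theta)$, with smooth $b_1,b_2$ vanishing at the origin to first and second order. Let $r\ge2$ be an integer and let $\|w\|_r$ be small. Moser's product and composition estimates, with interpolation, give $\|\kappa_2\|_{r-1/2}\le C\|w\|_2\|w\|_{r+3/2}$. Together with Lemma \ref{lemDN},
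\begin{equation}\label{R}
\|R\|_{r-3/2}\le C_r\|w\|_r\big(\eps\|w\|_{r+3/2}+\|w\|_r\big).
\end{equation}
Hence, for as long as $\|w\|_r\le c_r$,
\begin{equation}\label{smooth}
(\|w\|_r^2)'+\eps\|w\|_{r+3/2}^2\le C_r\eps^{-1}\|w\|_r^2 .
\end{equation}

By \eqref{Zp} and Lemma \ref{lemslope}, for every $p$ each interval $[\tau,\tau+\eps]$ contains a time at which $\|w\|_2=O(\eps^p)$. Over an interval of length $O(\eps)$, \eqref{smooth} allows growth only by a bounded factor. So $\|w\|_2=O(\eps^p)$ at all large times, for every $p$. Integrating \eqref{smooth} shows that each such interval contains a time at which $\|w\|_3=O(\eps^p)$. Repeating the argument, we find
\begin{equation}\label{fast}
\|w\|_6=O(\eps^p)\qquad\text{for every }p .
\end{equation}

We finish with the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. By \eqref{R} with $r=2$ and interpolation,
$$\|R\|\le C\|w\|_2\|w\|_{7/2}\le C\|w\|\,\|w\|_6 .$$
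Where $w\ne0$, put $\lambda=(\cL w,w)/\|w\|^2$. Since $\cL'=-\eps\Lambda(\Lambda^2-1)\le0$,
$$\lambda'\le\frac{-2\|(\cL-\lambda)w\|^2+2((\cL-\lambda)w,R)}{\|w\|^2}\le C\|w\|_6^2,\qquad
(\log\|w\|)'\ge-\lambda-C\|w\|_6 .$$
If $w\ne0$ at some large time, then $\lambda$ stays bounded above afterwards. So $w$ never vanishes, and $\|w\|\ge ce^{-C\tau}$. This contradicts \eqref{fast}. Hence $w=0$ for all large $\tau$.

Let $t_1$ be the first time after which all $\Gamma(t)$ are circles about the origin, and suppose $t_1>0$. Just before $t_1$ the bubble is star-shaped and $w$ is small. The last two differential inequalities, which need only that $\eps$ is bounded, hold there too. They show that a nonzero $w$ cannot vanish at $t_1$. This contradicts the choice of $t_1$, so $t_1=0$. \hfill$\square$

\section{Appendix}

\begin{lemma}\label{lempot}
Let $x\in\Gamma$, $0<r\le R\le\diam\Gamma/2$ and $g(x,r)=\sup_{D(x,r)}G$. Let $v$ be as in Lemma \ref{lemv}. With absolute constants:
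\begin{enumerate}
\item[(i)] $\int_{D(x,r)}|\nabla G|^2\le Cg(x,2r)^2$;
\item[(ii)] $g(x,r)\le C\omega(D(x,2r))$;
\item[(iii)] $g(x,r)\le C(r/R)^{1/2}g(x,R)$;
\item[(iv)] $\sup_{D(x,R)}v\le3v(x)+CR^2/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G$ is nonnegative and subharmonic, with $\Delta G=2\pi\omega$. So (i) is Caccioppoli's inequality.

The curve $\Gamma$ contains an arc from $x$ to $\partial D(x,R)$. By Beurling's projection theorem \cite[Ch.~III]{GM}, the harmonic measure of $\partial D(x,R)$ in the complement of this arc is at most $C(r/R)^{1/2}$ at points of $D(x,r)$. The maximum principle gives (iii).

For (ii), write $G=H-\int g_D(\cdot,y)\,d\omega(y)$ in $D=D(x,2r)$. Here $H\ge G$ is harmonic, and $g_D(z,y)\le\log(4r/|z-y|)$ is the Green function of $D$. For $\lambda\in(0,r)$, let $z_\lambda$ be the first point of the arc with $|z_\lambda-x|=\lambda$. Since $|z_\lambda-y|\ge\big|\lambda-|y-x|\big|$, the average of $g_D(z_\lambda,y)$ over $\lambda$ is bounded uniformly in $y$. As $G(z_\lambda)=0$, the average of $H(z_\lambda)$ is at most $C\omega(D)$. Harnack's inequality gives (ii).

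For (iv), let $H\ge0$ be harmonic in $D(x,2R)$ with the boundary values of $v$. Then $0\le H-v\le CR^2/a$, and $H\le3H(x)$ on $D(x,R)$.
\end{proof}

\begin{lemma}\label{lemDN}
If $r\ge2$ is an integer and $\|h\|_r$ is small, then
$$\|(\cG-\Lambda)f\|_{r-3/2}\le C_r\|h\|_r\|f\|_{r-1/2}.$$
\end{lemma}

\begin{proof}
Flatten each side of the graph by the map $(\theta,y)\mapsto(\theta,y+e^{-|y|\Lambda}h)$. Harmonic functions become solutions of $\nabla\cdot((I+\mathcal A)\nabla\phi)=0$ on a half-cylinder, with $\|\mathcal A\|_{H^{r-1/2}}\le C\|h\|_r$. Since $r-1/2>1$, multiplication by $\mathcal A$ has norm $O(\|h\|_r)$ on $H^{r-1}$.

The flat problem $\Delta\phi=\nabla\cdot F$ with boundary values $f$ satisfies
$$\|\nabla\phi\|_{H^{r-1}}\le C\big(\|f\|_{r-1/2}+\|F\|_{H^{r-1}}\big).$$
A Neumann series and the trace theorem for the conormal derivative give the estimate for $\cG_1$ and $\cG_2$. On functions of mean zero, both are therefore small perturbations of the isomorphism $\Lambda:H^{r-1/2}\to H^{r-3/2}$. Since $\mu_1+\mu_2=1$, the estimate for $\cG$ follows by inversion.
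\end{proof}

\end{document}
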